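\documentclass[11pt, reqno]{amsart}

\usepackage{amssymb,amsmath,amsthm,mathrsfs}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{example}[theorem]{Example}

\newcommand{\ZZ}{\mathbb Z}
\newcommand{\bE}{\mathbb E}
\newcommand{\bP}{\mathbb P}
\newcommand{\cO}{\mathcal O}
\newcommand{\cC}{\mathscr C}
\newcommand{\dd}{\mathrm d}
\newcommand{\HdR}{\mathrm H^1_{\mathrm{dR}}}
\newcommand{\Mord}{M_{\mathrm{ord}}}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\Hom}{Hom}

\begin{document}

\title[The branch divisor and hyperelliptic $2$-torsion]{The branch divisor and the $2$-torsion of hyperelliptic Jacobians in characteristic $2$}
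\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X$ be a hyperelliptic curve over an algebraically closed field of characteristic $2$.
We identify the de Rham cohomology of $X$ with a subquotient of the ring of functions on the branch divisor, in such a way that Frobenius becomes squaring.
In suitable local parameters, Frobenius and Verschiebung then send each monomial to a monomial or to zero.
This gives a short proof of the theorems of Elkin and Pries which decompose the de Rham cohomology of $X$ and determine the $2$-torsion group scheme of its Jacobian.
\end{abstract}

\maketitle

\section{Introduction}

Let $k$ be an algebraically closed field of characteristic $p>0$ and let $X$ be a curve over $k$ with Jacobian $J_X$.
The isomorphism class of the group scheme $J_X[p]$ is recorded by its Ekedahl-Oort type.
Knowing it is equivalent to knowing the de Rham cohomology $\HdR(X)$ together with the Frobenius and Verschiebung operators $F$ and $V$.
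As a rule, the answer depends on the coefficients of the equations of $X$.
Elkin and Pries \cite{EP} proved that, for hyperelliptic curves in characteristic $2$, the ramification of the double cover alone determines it.

This paper gives a short proof of their result. The statements require the following notation.

\begin{notation}\label{Nsetup}
Let $p=2$ and let $\pi:X\to\bP^1$ be a separable double cover, where $X$ has genus $g\geq 0$.
Let $B$ be the set of branch points and put $r=\#B-1$.
Choose the coordinate $x$ so that $\infty\notin B$, and write $x_\alpha=(x-\alpha)^{-1}$.
By Artin-Schreier theory, $X$ has an equation
\[
y^2-y=f(x),\qquad f(x)=\sum_{\alpha\in B}f_\alpha(x_\alpha),
\]
in which each $f_\alpha$ is a polynomial of odd degree $d_\alpha=2c_\alpha+1$.
One point $P_\alpha$ of $X$ lies over each $\alpha\in B$, the ramification invariant there is $d_\alpha$, and
\begin{equation}\label{Egenus}
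2g+2=\sum_{\alpha\in B}(d_\alpha+1);
\end{equation}
see \cite[Prop.\ 3.7.8]{sti}.
\end{notation}

\begin{theorem}[Elkin--Pries]\label{Tdecomp}
Let $X$ be as in Notation \ref{Nsetup}. Write $Y_\alpha$ for the curve $y^2-y=f_\alpha(x)$ and $E$ for an ordinary elliptic curve over $k$.
There is an isomorphism, compatible with $F$ and $V$,
\[
\HdR(X)\cong\HdR(E)^{r}\oplus\bigoplus_{\alpha\in B}\HdR(Y_\alpha).
\]
\end{theorem}

For $c\geq1$, write $G_c$ for the symmetric $\mathrm{BT}_1$ group scheme of rank $2^{2c}$ whose Ekedahl-Oort type is $[0,1,1,2,2,\ldots,\lfloor c/2\rfloor]$. Put $G_0=0$.

\begin{theorem}[Elkin--Pries]\label{Tgroup}
For $X$ as in Notation \ref{Nsetup},
\[
J_X[2]\cong(\ZZ/2\oplus\mu_2)^r\oplus\bigoplus_{\alpha\in B}G_{c_\alpha}.
\]
The $a$-number $a_X$ satisfies $2a_X=g+1-\#\{\alpha\in B\mid d_\alpha\equiv1\bmod 4\}$.
\end{theorem}

We deduce both theorems from one formula for $\HdR(X)$.
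Let $\cO_\alpha$ be the completed local ring of $\bP^1$ at $\alpha$, with maximal ideal $\mathfrak m_\alpha$.
The ring of functions on the branch divisor $\sum(d_\alpha+1)\alpha$ is
\[
A=\bigoplus_{\alpha\in B}A_\alpha,\qquad A_\alpha=\cO_\alpha/\mathfrak m_\alpha^{d_\alpha+1}.
\]
Let $\cC$ denote the Cartier operator. For $s=(s_\alpha)\in A$, set
\begin{equation}\label{Edef}
Fs=s^2,\qquad Vs=\frac{\cC(s\,\dd f)}{\dd f},\qquad
\res(s)=\sum_{\alpha\in B}\Res_\alpha(s_\alpha\,\dd f).
\end{equation}
Let $A^0=\ker(\res)$. It contains the diagonal copy of $k$.

\begin{theorem}\label{Tmodel}
There is an isomorphism $A^0/k\cong\HdR(X)$ compatible with $F$ and $V$.
\end{theorem}

This is an analogue of a classical fact \cite[Ch.\ IIIa, \S2]{Mum}.
In characteristic different from $2$, the $2$-torsion of a hyperelliptic Jacobian is the space of $\mathbb F_2$-valued functions on the branch locus with sum zero, modulo constants.
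In Theorem \ref{Tmodel}, the branch locus is non-reduced and the sum becomes a sum of residues.

The proof in \cite{EP} finds bases of $\mathrm H^0(X,\Omega^1)$ and $\mathrm H^1(X,\cO)$, splits the Hodge sequence using \v Cech cocycles, and computes $F$ and $V$ case by case in terms of the coefficients of $f$.
Booher, Groen and Kramer-Miller \cite{BGK} later proved a more general theorem, for double covers of any ordinary curve.
They isolate the summand of $\HdR(X)$ on which $F$ and $V$ are nilpotent, construct a basis of it adapted to $V$, and then compute its Ekedahl-Oort type.
The proof below needs no preliminary splitting of $\HdR(X)$, no bases of Hodge cohomology, no cup product, and no formula for the $2$-rank.
It defines one map, checks that it commutes with $F$ and $V$, and finds its kernel by the parity of a valuation.

Several ingredients come from earlier work.
We represent cohomology classes by the enhanced differentials of \cite[\S2]{BGK} and, as in that paper, the differentials are pulled back from the base.
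Our map is modeled on the cocycles which \cite{EP} attaches to $y(x-\alpha)^j$ for $0\leq j\leq c_\alpha$.
The new step is to allow the multiplier of $y$ to be any element of $A^0$.
One formula then produces every class, including the holomorphic ones, and it does not depend on a local parameter.
We are therefore free to use the standard parameter in which $f$ is a monomial.
The local modules that result are those found by Pries and Ulmer \cite[\S5]{PU} for the special curves $y^2-y=x^d$ by means of the action of $\mu_d$.
Cais and Ulmer \cite[Remarks 2.4]{CU} have announced related work on bases of $\HdR$ for Artin-Schreier covers.

Section \ref{Snot} recalls the general facts that we use.
Section \ref{Sbranch} decomposes $A^0/k$.
Theorems \ref{Tmodel} and \ref{Tdecomp} are proved in Section \ref{Sderham}, and Theorem \ref{Tgroup} in Section \ref{Seo}.

\section{Notation}\label{Snot}

Curves are smooth, projective and connected. In this section, $X$ is any curve of genus $g$ over $k$.

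\subsection{The $p$-torsion group scheme}

Let $\bE$ be the ring generated over $k$ by $F$ and $V$, subject to $FV=VF=0$, $F\lambda=\lambda^pF$ and $\lambda V=V\lambda^p$ for $\lambda\in k$.
The Dieudonn\'e functor $D$ is an anti-equivalence from finite commutative $k$-group schemes killed by $p$ to left $\bE$-modules of finite dimension over $k$.
By \cite[Cor.\ 5.11]{Oda},
\begin{equation}\label{Eoda}
D(J_X[p])\cong\HdR(X),
\end{equation}
and this module has dimension $2g$.
(For self-dual group schemes, the covariant theory used in \cite{EP} gives isomorphic modules.)
The $a$-number $a_X=\dim_k\Hom(\alpha_p,J_X[p])$ is the dimension of $\ker F\cap\ker V$ in $\HdR(X)$.

If $E$ is an ordinary elliptic curve, then $E[p]\cong\ZZ/p\oplus\mu_p$. Thus $\HdR(E)$ is the module $\Mord$ with basis $\epsilon,\tau$ and
\[
F\epsilon=\epsilon,\qquad V\epsilon=0,\qquad F\tau=0,\qquad V\tau=\tau.
\]

\subsection{The Ekedahl-Oort type}\label{Seotype}

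Symmetric $\mathrm{BT}_1$ group schemes of rank $p^{2c}$ correspond to $\bE$-modules $M$ of dimension $2c$ which satisfy $\ker F=\im V$ and $\ker V=\im F$ and admit a perfect alternating pairing with $\langle Fm,n\rangle=\langle m,Vn\rangle^p$.
A \emph{final filtration} is a complete flag $0=N_0\subset N_1\subset\cdots\subset N_{2c}=M$ whose set of members is closed under $V$, $F^{-1}$ and orthogonal complement.
The \emph{Ekedahl-Oort type} is the sequence $[\dim V(N_1),\ldots,\dim V(N_c)]$.
It is independent of the choices and determines the group scheme up to isomorphism \cite[\S\S5, 9]{Oort}.
We use this only to recognize $G_c$, which is defined by its type.

\subsection{The de Rham cohomology}

If $t$ is a local parameter at a point of $X$, the Cartier operator is given there by
\begin{equation}\label{Ecartier}
\cC\Bigl(\sum_n b_nt^n\,\frac{\dd t}{t}\Bigr)=\sum_n b_{pn}^{1/p}\,t^n\,\frac{\dd t}{t}.
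\end{equation}
It preserves regularity and commutes with pullback along separable maps.

Let $S\subset X$ be a finite non-empty set of closed points, and let $U=X-S$.
For $P\in S$, let $\cO_P$ be the completed local ring and $K_P$ its fraction field.
An \emph{enhanced differential} is a pair $(\omega,(h_P)_{P\in S})$, with $\omega\in\Omega^1(U)$ and $h_P\in K_P/\cO_P$, such that $\omega-\dd h_P$ is regular at $P$ for all $P\in S$.
It is \emph{exact} if it equals $(\dd h,(h)_{P\in S})$ for some $h\in\cO(U)$.
The next lemma is in \cite[\S2]{BGK}; we include its proof.

\begin{lemma}\label{Lpairs}
The space $\HdR(X)$ is the space of enhanced differentials modulo exact ones. Writing square brackets for classes,
\[
F[\omega,(h_P)]=[0,(h_P^p)],\qquad V[\omega,(h_P)]=[\cC\omega,(0)].
\]
\end{lemma}

\begin{proof}
Choose an affine open set $U'\supset S$.
A de Rham cocycle for the covering $\{U,U'\}$ is a triple $(\omega,\omega',h)\in\Omega^1(U)\times\Omega^1(U')\times\cO(U\cap U')$ with $\omega-\omega'=\dd h$.
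The operators $F$ and $V$ send it to $(0,0,h^p)$ and $(\cC\omega,\cC\omega',0)$ respectively \cite[\S5]{Oda}.
Since $U'$ is affine, $\cO(U\cap U')/\cO(U')=\bigoplus_{P\in S}K_P/\cO_P$.
Hence $(\omega,\omega',h)\mapsto(\omega,(h))$ maps the cocycles onto the enhanced differentials, and its kernel consists of the coboundaries of functions on $U'$.
The coboundaries of functions on $U$ map onto the exact pairs.
\end{proof}

\section{Results about the branch divisor}\label{Sbranch}

From now on, $p=2$ and $X$ is as in Notation \ref{Nsetup}. Thus $y^2=y+f$ and $\dd y=\dd f$.
Functions and differentials on $\bP^1$ are identified with their pullbacks to $X$.

\subsection{Local equations}

Fix $\alpha\in B$ and write $d=d_\alpha$ and $c=c_\alpha$.
As $d$ is odd, the unit $(x-\alpha)^df$ has a $d$-th root in $\cO_\alpha$ by Hensel's lemma.
Dividing $x-\alpha$ by this root gives a parameter $t=t_\alpha$ with
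\[
\cO_\alpha=k[[t]],\qquad f=t^{-d},\qquad \dd f=t^{-d}\,\frac{\dd t}{t}.
\]

\begin{lemma}\label{Llocal}
\begin{enumerate}
\item[(i)] For $u,w\in k((t))$, the element $u+wy$ is regular at $P_\alpha$ if and only if $u\in\cO_\alpha$ and $w\in t^{c+1}\cO_\alpha$.
\item[(ii)] For $s\in\cO_\alpha$, the differential $y\,\dd s$ is regular at $P_\alpha$.
\end{enumerate}
\end{lemma}

\begin{proof}
At $P_\alpha$, the valuation of $t$ is $2$ and that of $y$ is $-d$.
So $u$ has even valuation and $wy$ has odd valuation, when they are non-zero.
Their sum is therefore regular exactly when both are, which gives (i).
For (ii), $y\,\dd s$ is an $\cO_\alpha$-multiple of $y\,\dd t=t^{d+1}y\,\dd y$, whose valuation is $2(d+1)-d-(d+1)=1$.
\end{proof}

\subsection{The module $A^0/k$}

By \eqref{Ecartier}, the semilinear operators in \eqref{Edef} act on $k[[t]]$ term by term, according to the rules
\begin{equation}\label{Emonomial}
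F(t^j)=t^{2j},\qquad
V(t^j)=\begin{cases}t^{(j+d)/2}&\text{if $j$ is odd,}\\ 0&\text{if $j$ is even.}\end{cases}
\end{equation}
Both preserve the ideal $(t^{d+1})$. Also $VF=0$, and $V$ takes values in $t^{c+1}\cO_\alpha$, so that $FV\equiv0\bmod t^{d+1}$.
Hence $A_\alpha=k[t]/(t^{d+1})$ is an $\bE$-module. By \eqref{Emonomial}, it is the direct sum of three submodules:
\begin{equation}\label{Esplit}
A_\alpha=k\cdot1\ \oplus\ M_c\ \oplus\ k\cdot t^d,\qquad M_c:=kt\oplus kt^2\oplus\cdots\oplus kt^{2c}.
\end{equation}
The $\bE$-module $M_c$ depends only on $c$.

\begin{lemma}\label{Lsplit}
The subspaces $k\subset A^0$ of $A$ are $\bE$-submodules, and
\[
A^0/k\cong\Mord^{\,r}\oplus\bigoplus_{\alpha\in B}M_{c_\alpha}.
\]
\end{lemma}

\begin{proof}
Let $\epsilon_\alpha$ and $\tau_\alpha$ be the elements $1$ and $t_\alpha^{d_\alpha}$ of $A_\alpha$.
By \eqref{Emonomial}, they satisfy the relations defining $\Mord$.
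The residue of $s_\alpha\,\dd f$ at $\alpha$ is the coefficient of $\tau_\alpha$ in $s_\alpha$.
So $A^0$ is defined by the condition that these coefficients sum to zero, while $k$ is spanned by $\sum\epsilon_\alpha$.
Both are submodules.
Fix $\beta\in B$. By \eqref{Esplit}, $A^0/k$ is the direct sum of the $M_{c_\alpha}$ and of the $r$ copies of $\Mord$ with bases $\epsilon_\alpha,\ \tau_\alpha-\tau_\beta$ for $\alpha\neq\beta$.
\end{proof}

\section{Results on the de Rham cohomology}\label{Sderham}

We apply Lemma \ref{Lpairs} with $S=\{P_\alpha\mid\alpha\in B\}$. Let $R=\cO(\bP^1-B)$.
The algebra $R[y]/(y^2-y-f)$ is finite \'etale over $R$, so $\cO(U)=R\oplus Ry$.

\subsection{Definition of $\Phi$}

Let $s\in A^0$, and choose lifts of its components to $\cO_\alpha$, again written $s_\alpha$.
The residues of the differentials $s_\alpha\,\dd f$ sum to zero.
By partial fractions, there is a unique differential $\omega_s$ on $\bP^1$, regular outside $B$, such that
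\begin{equation}\label{Eomega}
\omega_s-s_\alpha\,\dd f\ \text{ is regular at $\alpha$, for every $\alpha\in B$.}
\end{equation}
Since $\dd f$ has a pole of order exactly $d_\alpha+1$ at $\alpha$, the form $\omega_s$ is independent of the lifts, and the linear map $s\mapsto\omega_s$ is injective. Define
\[
\Phi:A^0\to\HdR(X),\qquad \Phi(s)=[\omega_s,(s_\alpha y)_{\alpha\in B}].
\]
The principal part of $s_\alpha y$ is independent of the lift by Lemma \ref{Llocal}(i). The pair is an enhanced differential because
\[
\omega_s-\dd(s_\alpha y)=(\omega_s-s_\alpha\,\dd f)-y\,\dd s_\alpha
\]
is regular at $P_\alpha$, by \eqref{Eomega} and Lemma \ref{Llocal}(ii).

\subsection{The $\bE$-module structure}

\begin{proof}[Proof of Theorem \ref{Tmodel}]
We show that $\Phi$ commutes with $F$ and $V$ and has kernel $k$.
This suffices, since $\dim A^0/k=\dim A-2=2g$ by \eqref{Egenus}.

\emph{Frobenius.}
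By partial fractions, there is $q\in R$ such that $q-s_\alpha^2f$ is regular at $\alpha$ for all $\alpha\in B$.
Differentiating shows that $\dd q-s_\alpha^2\,\dd f$ is regular at $\alpha$, so $\dd q=\omega_{Fs}$.
Now $(s_\alpha y)^2=s_\alpha^2y+s_\alpha^2f$ has the same principal part at $P_\alpha$ as $s_\alpha^2y+q$.
Adding the exact pair $(\dd q,(q))$ gives
\[
F\Phi(s)=[0,(s_\alpha^2y+q)]=[\dd q,(s_\alpha^2y)]=\Phi(Fs).
\]

\emph{Verschiebung.}
The form $\cC\omega_s$ is regular outside $B$, and applying $\cC$ to \eqref{Eomega} shows that $\cC\omega_s-(Vs_\alpha)\,\dd f$ is regular at $\alpha$.
So $\cC\omega_s=\omega_{Vs}$.
Since $Vs_\alpha\in t_\alpha^{c_\alpha+1}\cO_\alpha$, the element $(Vs_\alpha)y$ is regular at $P_\alpha$ by Lemma \ref{Llocal}(i). Hence
\[
V\Phi(s)=[\omega_{Vs},(0)]=\Phi(Vs).
\]

\emph{The kernel.}
First, $\omega_1=\dd f=\dd y$, so $\Phi(1)=[\dd y,(y)]=0$.
Conversely, suppose $\Phi(s)=0$. Then there is $h=u+wy$, with $u,w\in R$, such that $\dd h=\omega_s$ and
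\[
h-s_\alpha y=u+(w-s_\alpha)y
\]
is regular at $P_\alpha$ for every $\alpha\in B$.
By Lemma \ref{Llocal}(i), $u$ and $w$ are regular at every point of $B$.
They have no other poles on $\bP^1$, so they are constants.
Thus $\omega_s=\dd h=w\,\dd f=\omega_w$, and $s=w\in k$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Tdecomp}]
Theorem \ref{Tmodel} and Lemma \ref{Lsplit} give
\begin{equation}\label{Emain}
\HdR(X)\cong\Mord^{\,r}\oplus\bigoplus_{\alpha\in B}M_{c_\alpha}.
\end{equation}
The curve $Y_\alpha$ is isomorphic to the curve $y^2-y=f_\alpha(x_\alpha)$, which has one branch point, with invariant $d_\alpha$.
For that curve, \eqref{Emain} reads $\HdR(Y_\alpha)\cong M_{c_\alpha}$. Finally, $\HdR(E)\cong\Mord$.
\end{proof}

\section{Results on the Ekedahl-Oort type}\label{Seo}

\subsection{The final filtration}

It remains to observe that the filtration of $M_c$ by powers of $t$ is a final filtration.

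\begin{proposition}\label{Pfinal}
The module $M_c$ is isomorphic to $D(G_c)$, and its subspace $\ker F\cap\ker V$ has dimension $\lceil c/2\rceil$.
\end{proposition}

\begin{proof}
Let $d=2c+1$ and put $e_i=t^{d-i}$ for $1\leq i\leq 2c$. Then \eqref{Emonomial} becomes
\[
Fe_i=\begin{cases}0&\text{if $i\leq c$,}\\ e_{2i-d}&\text{if $i>c$,}\end{cases}
\qquad
Ve_i=\begin{cases}e_{i/2}&\text{if $i$ is even,}\\ 0&\text{if $i$ is odd.}\end{cases}
\]
So $\ker F=\im V$ is spanned by the $e_i$ with $i\leq c$, and $\ker V=\im F$ by the $e_i$ with $i$ odd.
Their intersection has dimension $\lceil c/2\rceil$.

Let $\langle e_i,e_j\rangle$ be $1$ if $i+j=d$ and $0$ otherwise. This pairing is perfect and alternating.
Both $\langle Fe_i,e_j\rangle$ and $\langle e_i,Ve_j\rangle$ equal $1$ if $2i+j=2d$ and $0$ otherwise.
Thus $M_c$ is the module of a symmetric $\mathrm{BT}_1$ group scheme.
If $N_i$ is the span of $e_1,\ldots,e_i$, then
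\[
V(N_i)=N_{\lfloor i/2\rfloor},\qquad F^{-1}(N_i)=N_{c+\lceil i/2\rceil},\qquad N_i^\perp=N_{2c-i}.
\]
This is a final filtration of type $[0,1,1,2,2,\ldots,\lfloor c/2\rfloor]$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Tgroup}]
The description of $J_X[2]$ follows from \eqref{Eoda}, \eqref{Emain} and Proposition \ref{Pfinal}.
Since $\ker F\cap\ker V=0$ in $\Mord$, the same results give
\[
2a_X=\sum_{\alpha\in B}2\lceil c_\alpha/2\rceil=\sum_{\alpha\in B}(c_\alpha+1)-\#\{\alpha\in B\mid c_\alpha\text{ is even}\}.
\]
The last sum is $g+1$ by \eqref{Egenus}, and $c_\alpha$ is even exactly when $d_\alpha\equiv1\bmod4$.
\end{proof}

\subsection{The group schemes that occur}

The classification in \cite{EP} is now a direct consequence.

\begin{corollary}[Elkin--Pries]
As $X$ runs over the hyperelliptic curves of genus $g$ over $k$, the group schemes $J_X[2]$ are exactly those of the form
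$(\ZZ/2\oplus\mu_2)^r\oplus G_{c_0}\oplus\cdots\oplus G_{c_r}$,
where $r,c_0,\ldots,c_r$ are non-negative integers with $r+\sum c_i=g$.
\end{corollary}

\begin{proof}
Every $J_X[2]$ has this form, by Theorem \ref{Tgroup} and \eqref{Egenus}.
To realize a given one, choose distinct $\alpha_0,\ldots,\alpha_r\in k$ and take $f=\sum_i(x-\alpha_i)^{-2c_i-1}$.
\end{proof}

\begin{example}
By \eqref{Emonomial}, $M_c$ splits further according to the orbits of multiplication by $2$ on the non-zero residues modulo $2c+1$, as in \cite[\S5]{PU}.
For $c=4$, the orbits are $\{3,6\}$ and $\{1,2,4,8,7,5\}$.
Here $F(t^3)=V(t^3)=t^6$ and $F^3(t)=V^3(t)=t^8$. Therefore
\[
D(G_4)\cong\bE/\bE(F+V)\oplus\bE/\bE(F^3+V^3),
\]
in agreement with \cite[\S5.2]{EP}.
\end{example}

\end{document}
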